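# Staircase decay in a bosonic double well: an all-time error bound and the collapse of the steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N_0$ interacting bosons in a double well with asymmetric two-body or three-body loss. We derive the long-time form of the mean-field staircase decay and prove that the exact mean atom number stays within a bounded number of atoms of the mean-field value. The bound is independent of time, of $N_0$ and of the initial condensate. For two-body loss it extends to the whole single-particle density matrix. For three-body loss it does not: interactions erase the steps at times of order $N_0^{2/3}$, while many atoms remain. We obtain the collapse factor in closed form.

## I. Introduction

Particle loss both damps a condensate and adds noise to it. When atoms leave in pairs or triples, the damping weakens as the gas is depleted, and the noise has a long time in which to act. It is then unclear how much of the decay a mean-field theory can describe.

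A double well is the simplest setting for this question. Its mean-field theory with single-body loss is well established [1,2]. Denis, Tiene, Salasnich and Wimberger [3] found that asymmetric loss makes the total population decay as a staircase. They solved the noninteracting problem with single-body loss. For interactions and many-body loss they gave numerical evidence that the steps persist and that mean-field theory works while the populations are large.

Rigorous mean-field limits are known for closed systems [4,5] and for open systems with a fixed number of constituents [6,7]. The error bounds in these works grow exponentially in time, so they do not reach times that are powers of $N_0$. Correspondence results beyond the Ehrenfest time [8,9] compare the master equation with a Fokker–Planck equation rather than with one trajectory. For many-body loss on every site of a lattice, there are upper bounds on number moments [10] and Bogoliubov calculations of algebraic decay [11]. We know of no earlier error bound for the model of Ref. [3] that is uniform in time.

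We prove three results, for any interaction strength:

*(i)* The mean-field decay is algebraic. For almost every initial state one normal mode takes over, and the contrast of the steps fades as $t^{-1/2}$.

*(ii)* The exact mean atom number differs from the mean-field one by $O(1)$ atoms at all times. This order is optimal.

*(iii)* With interactions and three-body loss, the exact steps acquire the extra factor $\exp[-U^2N(t)t^2/20]$ for almost every initial state.

Section II defines the model, and Secs. III–V present these results in turn. Appendix A constructs the normal form used throughout. Appendices B and C contain the many-body proofs.

## II. Double well with many-body loss

With $\hbar=1$, $J>0$ and $\alpha\in\{2,3\}$, the model is

$$\hat H=-J(\hat a_1^\dagger \hat a_2+\hat a_2^\dagger \hat a_1)+\frac U2\sum_{\ell=1,2}\hat a_\ell^{\dagger2}\hat a_\ell^2,\tag{1}$$

$$\dot{\hat\rho}=-i[\hat H,\hat\rho]+\sum_{\ell=1,2}\gamma_\ell\Big(\hat a_\ell^\alpha\hat\rho\,\hat a_\ell^{\dagger\alpha}-\tfrac12\{\hat a_\ell^{\dagger\alpha}\hat a_\ell^\alpha,\hat\rho\}\Big).\tag{2}$$

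As in Ref. [3], we fix $u=UN_0\in\mathbb R$ and $g_\ell=\gamma_\ell N_0^{\alpha-1}\ge0$. We assume $g=g_1+g_2>0$ and put $c=2^{-\alpha}g$ and $\varepsilon=1/N_0$. Initially all $N_0$ atoms occupy one normalised orbital $z(0)\in\mathbb C^2$.

The single-particle density matrix (SPDM) is $\sigma_{jk}=\langle\hat a_j^\dagger\hat a_k\rangle$. It gives the total population $N=\sigma_{11}+\sigma_{22}$ and the imbalance $\Delta N=\sigma_{11}-\sigma_{22}$.

Mean-field theory replaces $\sigma_{jk}$ by $N_0\bar z_jz_k$, where

$$\dot z_\ell=iJz_{3-\ell}-iu|z_\ell|^2z_\ell-\tfrac{\alpha}{2}g_\ell|z_\ell|^{2\alpha-2}z_\ell.\tag{3}$$

This is the large-$N_0$ form of the equations of Ref. [3]. Write $n=|z|^2$, $\Delta=|z_1|^2-|z_2|^2$ and $p=\Delta/n$. Then

$$-\dot n=\alpha2^{-\alpha}n^\alpha\big[g_1(1+p)^\alpha+g_2(1-p)^\alpha\big].\tag{4}$$

The steps are the modulation of this current by $p$. The normal modes of the tunnelling term are $z_\pm=(z_1\pm z_2)/\sqrt2$.

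We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of time and $N_0$, and $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$.

## III. The mean-field staircase

**Theorem 1.** *As $t\to\infty$, every nonzero solution of (3) is of one of two types.*

*(a) Selected: $|z_\pm|^2/n\to1$ for one sign, and for some $C_*\ge0$,*

$$n\sim[\alpha(\alpha-1)ct]^{-1/(\alpha-1)},\qquad p=\frac{C_*\cos\theta+o(1)}{\sqrt t},\qquad\dot\theta=2J\pm\frac{un}2+o(n).$$

*(b) Balanced: $|z_\pm|^2/n\to1/2$, and*

$$n\sim[\alpha(\alpha-1)(\alpha-\tfrac12)ct]^{-1/(\alpha-1)},\qquad p=\cos\theta+o(1),\qquad\dot\theta=2J+o(n).$$

*Almost every $z(0)$ on the unit sphere gives type (a) with $C_*>0$.*

Type (b) occurs, for example, when $u=0$ and all atoms start in one well, since then $|z_+|=|z_-|$ at all times. The selection in (a) resembles ground-state selection by radiation damping [12].

*Proof.* On the limit set of a solution, $n$ is constant. A lossy well is then always empty, and (3) forces the other to be empty too. Hence $n\to0$, uniformly for $|z(0)|\le1$ by Dini's theorem.

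Fix $K\ge7$. Appendix A gives coordinates $b_\pm=z_\pm+O(|z|^3)$ near the origin in which

$$I=(x,y)=(|b_+|^2,|b_-|^2),\qquad w=b_+\bar b_-$$

obey

$$\dot I=A(I)+O(|I|^{K+1}),\qquad\dot w=Z(I)\,w+O(|I|^{K+1}).\tag{5}$$

Here $A$ and $Z=i\omega-\Gamma$ are polynomials. With $F=\sum_k\binom\alpha k^2x^ky^{\alpha-k}$,

$$\begin{aligned}A&=-c\,(xF_x,\,yF_y)+O(|I|^{\alpha+1}),&\Gamma&=\tfrac c2(F_x+F_y)+O(|I|^\alpha),\\ \omega&=2J+\tfrac u2(x-y)+O(|I|^2),&\Delta&=2\operatorname{Re}w+O(|I||w|+|I|^\alpha).\end{aligned}\tag{6}$$

Put $\nu=x+y\sim n$, $\delta=(x-y)/\nu$ and $\tau=-\ln\nu$. Then $F=\nu^\alpha\Phi(\delta)$ with $\Phi=\alpha-\frac12-(\alpha-\frac32)\delta^2\ge1$, and

$$\dot\tau=c\alpha\nu^{\alpha-1}[\Phi+O(\nu)],\qquad\frac{d\delta}{d\tau}=\frac{(2\alpha-3)\,\delta(1-\delta^2)}{\alpha\Phi}+O(\nu).\tag{7}$$

In particular $\nu\asymp t^{-1/(\alpha-1)}$ at late times, uniformly for $|z(0)|=1$.

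Outside any fixed neighbourhoods of $0,\pm1$, the quantity $|\delta|$ eventually increases with $\tau$ at a speed bounded below. So $\delta$ tends to one of these three points. The points $\pm1$ attract at rate $\alpha-1\ge1$, and $0$ repels. Variation of constants, forward in the first case and backward in the second, gives $\delta-\delta(\infty)=O(\nu^{1/2})$. Integrating the first equation of (7) gives the laws for $n$.

Next, $\Gamma/\dot\tau=\lambda(\delta)+O(\nu)$, where

$$\lambda(\delta)=\frac3{3-\delta^2}\quad(\alpha=2),\qquad\lambda(\delta)=\frac{5-\delta^2}{5-3\delta^2}\quad(\alpha=3).\tag{8}$$

Its limit $\lambda$ is $(\alpha+1)/2$ in case (a) and $1$ in case (b). Thus $\exp(-\int\Gamma)$ is asymptotic to a positive multiple of $\nu^\lambda$. By (5), $w\exp(-\int Z)$ converges. Equation (6) now gives the laws for $p$, with $\dot\theta=\omega$.

It remains to show that the exceptional states form a null set. If $C_*=0$, integrating (5) from infinity gives $|w|\lesssim\nu^{K-1}$.

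For a balanced solution, consider $\dot I=A(I)$ in the variables $(\nu,\delta)$ and the time $\tau$. It has a hyperbolic saddle at $(0,0)$, with a smooth stable curve $\delta_*(\nu)$. Along the true solution, $\delta-\delta_*(\nu)$ is bounded and solves a linear equation with a positive limiting growth rate and forcing $O(\nu^{K-2})$. It is therefore $O(\nu^{K-2})$.

The exceptional data in the unit ball are thus a countable union of sets, each mapped at time $t$ into a set of volume $O(t^{1-K/2})$. The divergence of (3) is $-\alpha^2\sum_\ell g_\ell|z_\ell|^{2\alpha-2}\ge-C/(1+t)$. The Jacobian of the flow is therefore at least $(1+t)^{-C}$, with $C$ independent of $K$. Taking $K$ large shows that these sets have zero volume. The exceptional set is invariant and the flow crosses the unit sphere transversally almost everywhere, so it is also null on the sphere. ∎

## IV. Exact many-body decay

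**Theorem 2.** *There is a constant $C=C(\alpha,J,u,g_1,g_2)$ such that, for every $N_0$, every initial orbital and every $t\ge0$,*

$$|N(t)-N_0n(t)|\le C,\qquad\operatorname{Var}\hat N(t)\le C\,[1+N_0n(t)].\tag{9}$$

*For $\alpha=2$, also $|\sigma_{jk}(t)-N_0\bar z_j(t)z_k(t)|\le C$ for all $j,k$.*

The proof is in Appendix B. The order of the error cannot be improved: if $\alpha$ does not divide $N_0$, then $N(t)\ge1$ forever, while $n(t)\to0$.

For selected solutions, Theorems 1 and 2 give the exact decay laws

$$N(t)\sim\frac2{(\gamma_1+\gamma_2)t}\quad(\alpha=2),\qquad N(t)\sim\frac2{\sqrt{3(\gamma_1+\gamma_2)t}}\quad(\alpha=3)\tag{10}$$

throughout $1\ll t\ll N_0^{\alpha-1}$. They involve neither $U$, $J$ nor $N_0$. The return to exponential decay discussed in Ref. [3] can therefore occur only when $O(1)$ atoms are left.

The bound is uniform because perturbations of the mode populations shrink faster than the shot noise, which scales as $n^{1/2}$. Even along the unstable balanced solutions they shrink as $n^{\alpha/(2\alpha-1)}$.

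## V. Beyond mean field: collapse of the steps

For three-body loss, Theorem 2 makes no claim about the imbalance. The next result shows that it cannot.

**Theorem 3.** *Let $\alpha=3$, and fix $z(0)$ and $L>0$. Put $(\lambda,\kappa)=(2,\frac1{20})$ for a selected solution and $(1,\frac58)$ for a balanced one. As $N_0\to\infty$, uniformly for $0\le t\le LN_0^{2/3}$,*

$$\frac{\Delta N(t)}{N_0}=\Delta(t)\,\mathcal V(t)+o\big(n(t)^\lambda\big),\qquad\mathcal V(t)=\exp\big[-\kappa\,U^2N_0n(t)\,t^2\big].\tag{11}$$

*For a selected solution and $t\asymp N_0^{2/3}$, the exact loss current is*

$$-\dot N=\frac{3g}8N_0n^3\Big[1+3\,\frac{g_1-g_2}g\,p\,\mathcal V+o(t^{-1/2})\Big].\tag{12}$$

The proof is in Appendix C. Unless $C_*=0$, the amplitude of $\Delta$ is of order $n^\lambda$, so (11) resolves the oscillations.

The exponent in $\mathcal V$ is of order $u^2t^{3/2}/N_0$. For any $u\ne0$ and almost every initial state, the steps thus collapse at $t\asymp N_0^{2/3}$, when of order $N_0^{2/3}$ atoms remain. The mean-field imbalance is then wrong by order $N_0^{1/3}$ atoms, although the total is right to $O(1)$.

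The physical ingredients are known. Loss dephases interacting condensates [13–15], and three-body loss drives the Fano factor of a single mode to $3/5$ [16]. They give a heuristic reading of $\kappa=1/20$. Number fluctuations have covariance $\frac35N(s)(s/r)^{3/2}$ at times $s<r$, and each atom shifts the oscillation frequency by $U/2$. Integrating twice gives the phase variance $U^2N(t)t^2/10$.

## VI. Conclusions

Mean-field theory predicts the total population of the lossy double well to a bounded number of atoms during the entire decay. For two-body loss the same holds for the whole SPDM. For three-body loss, large populations do not guarantee its validity, because interactions remove the steps according to (11).

The proofs assume two wells, one type of loss at a time and an initially pure condensate. The constant in (9) is not evaluated. Longer chains, whose normal modes have further resonances, remain open.

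## Appendix A: Normal form of the master equation

### 1. Phase-space generator

Let $\operatorname{Op}(f)=\int f(z)\,|z/\sqrt\varepsilon\rangle\langle z/\sqrt\varepsilon|\,d^4z/(\pi\varepsilon)^2$, with Glauber coherent states. Then $\mathbb E_tf=\operatorname{tr}[\hat\rho(t)\operatorname{Op}(f)]$ is the expectation in the Husimi probability measure $\mathbb P_t$. Its density is a Gaussian times a polynomial, which justifies the integrations by parts below.

Left multiplication of $\operatorname{Op}(f)$ by $\sqrt\varepsilon\,\hat a_\ell$ or $\sqrt\varepsilon\,\hat a_\ell^\dagger$ acts on $f$ as $z_\ell$ or $D_\ell=\bar z_\ell-\varepsilon\partial_{z_\ell}$, respectively. Right multiplication follows by taking adjoints. Therefore

$$\frac d{dt}\mathbb E_tf=\mathbb E_t(\partial_t+G)f,\qquad G=\Omega+G_U+G_\gamma.$$

Here $\Omega$ is the tunnelling vector field in (3), and

$$G_U=\frac{iu}{2\varepsilon}\sum_\ell(D_\ell^2z_\ell^2-\bar D_\ell^2\bar z_\ell^2),\qquad G_\gamma=\sum_\ell\frac{g_\ell}\varepsilon\Big(D_\ell^\alpha\bar D_\ell^\alpha-\tfrac12D_\ell^\alpha z_\ell^\alpha-\tfrac12\bar D_\ell^\alpha\bar z_\ell^\alpha\Big).\tag{A1}$$

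At $\varepsilon=0$, $G$ is the vector field (3).

All functions and operators below are invariant under a global phase. Give weight $\frac12$ to each coordinate, $-\frac12$ to each derivative and $1$ to $\varepsilon$. We use two classes of operators:

- $\mathcal A_r$ consists of finite sums of terms $\varepsilon^ja\,\partial^\beta$ of weight $r$, with $a$ polynomial and $1\le|\beta|\le j+1$. One has $[\mathcal A_r,\mathcal A_s]\subset\mathcal A_{r+s}$.
- $\mathcal B_r$ consists of finite sums of such terms with $j\ge1$, $1\le|\beta|\le2j$, $a$ analytic near $0$, and all Taylor terms of weight at least $r$. One has $\mathcal B_r\mathcal B_s\subset\mathcal B_{r+s}$.

In this notation $\Omega\in\mathcal A_0$, $G_U\in\mathcal A_1$ and $G_\gamma\in\mathcal A_{\alpha-1}$.

The flow of $\Omega$ is $z_\pm\mapsto e^{\pm iJt}z_\pm$, so $[\Omega,\cdot\,]$ is diagonal on monomial terms. Every $B\in\mathcal A_r$ is thus its average $\langle B\rangle$ over this flow plus a commutator $[\Omega,W]$. Here $W\in\mathcal A_r$ contains only powers of $\varepsilon$ that occur in $B$.

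### 2. Removing the fast oscillation

First apply the Poincaré–Dulac procedure [17] to (3). A polynomial change $b=b(z)$ removes, degree by degree, all terms up to degree $2K-1$ that do not commute with $\Omega$. What remains of $\dot b_\pm$ is $b_\pm$ times a polynomial in $I$. This gives (5). Call a function *slow* if it depends on $b$ only through $I$.

In the new coordinates $G=v+Q$, where $v$ is the classical vector field and $Q\in\mathcal B_1$. Their parts $v_r,Q_r$ of weight $r$ lie in $\mathcal A_r$. Now conjugate by

$$T=1+W_1+\tfrac12W_1^2+W_2,\qquad W_r\in\mathcal A_r\cap\mathcal B_r.$$

The $\varepsilon$-dependent terms of weights one and two become

$$Q_1+[\Omega,W_1],\qquad Q_2+[v_1+Q_1,W_1]+\tfrac12[[\Omega,W_1],W_1]+[\Omega,W_2].$$

Choose $W_1$ and then $W_2$ so that these commute with $\Omega$, and call them $\tilde Q_1,\tilde Q_2$. Then

$$GT=T\tilde G+R,\qquad\tilde G=v+\tilde Q_1+\tilde Q_2,\qquad R\in\mathcal B_3.\tag{A2}$$

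Indeed, $R=[v,T]+QT-T(\tilde Q_1+\tilde Q_2)$ lies in $\mathcal B_1$ and has no terms of weight one or two. Using $Tf$ in place of $f$ is a form of the perturbed test function method [18].

### 3. Leading coefficients

Let $\mathcal S$ be $T$ followed by the substitution $b=b(z)$, viewed as a formal series in the weight. Then $G\mathcal S=\mathcal S\tilde G$ through weight two. Averaging the weight-one terms gives $\tilde G_1=\langle G_1\rangle$.

The averages follow by expanding $\hat a_{1,2}=(\hat a_+\pm\hat a_-)/\sqrt2$. The averaged interaction is $-\frac U8(\hat n_+-\hat n_-)^2$ plus a function of $\hat N$. The averaged loss has jump operators $\hat a_+^k\hat a_-^{\alpha-k}$ with rates $\varepsilon^{\alpha-1}c\binom\alpha k^2$. For slow $\varphi$ the multiplication rules give

$$\langle G_U\rangle\varphi=0,\qquad\langle G_U\rangle(w\varphi)=\tfrac{iu}2\,w\,[x-y-\varepsilon(x\partial_x-y\partial_y)]\varphi.\tag{A3}$$

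For $\alpha=3$ we also need

$$\tilde G_2\varphi=\langle G_\gamma\rangle\varphi\qquad\text{for slow }\varphi.\tag{A4}$$

It suffices to prove this for homogeneous polynomials $\varphi(x,y,\varepsilon)$. Each is the lowest-weight part of the symbol $P$ of a polynomial in $\varepsilon\hat N$, $\varepsilon\hat H$ and $\varepsilon$. Such an operator commutes with $\hat H$, so $GP=G_\gamma P$. Writing $\mathcal S^{-1}P=\varphi+\varphi_1+\varphi_2+\cdots$, we find

$$\Omega\varphi_1+\tilde G_1\varphi=0,\qquad\Omega\varphi_2+\tilde G_1\varphi_1+\tilde G_2\varphi=G_\gamma\varphi.$$

By (A3), the first equation says that $\varphi_1$ is slow. Averaging the second then gives (A4). The choice $P=|z|^2$, at $\varepsilon=0$, also shows that

$$|z|^2=(\text{slow polynomial})+O(|I|^3)\qquad(\alpha=3).\tag{A5}$$

Setting $\varepsilon=0$ in these identities gives $A$ and $\omega$ in (6), and $\Gamma$ follows from $|w|^2=xy$.

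The formula for $\Delta=2\operatorname{Re}z_+\bar z_-$ is immediate for $\alpha=2$. For $\alpha=3$, the cubic part of (3) is symmetric under $z_-\to-z_-$, and we choose the cubic part of $b(z)$ with this symmetry. The weight-two part of $\Delta$ is then odd in $b_-$, hence $O(|I||w|)$.

## Appendix B: Proof of Theorem 2

Take $K=7$. A subscript $t$ on a phase-space function denotes its value on the mean-field solution. All estimates in this appendix are uniform in $z(0)$.

### 1. Finite times

Let $X_{jk}=\bar z_jz_k$, so that $\mathbb E_tX_{jk}=\varepsilon(\sigma_{jk}+\delta_{jk})$. In the $N$-atom sector, $|z|^2/\varepsilon$ has the Gamma distribution of shape $N+2$. Atoms are only lost, so

$$\mathbb P_t(|z|^2>r)\ \text{ is nonincreasing in }t.\tag{B1}$$

In particular, the region $|z|^2>2$ contributes $O(\varepsilon^k)$, for every $k$, to the expectation of any fixed polynomial.

For any fixed $t_0$ and $k$,

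$$\mathbb E_t|X-X_t|^{2k}\lesssim\varepsilon^k,\qquad|\mathbb E_tX-X_t|\lesssim\varepsilon\qquad(t\le t_0).\tag{B2}$$

At $t=0$ this follows from the density, which is proportional to $|\langle z(0),z\rangle|^{2N_0}e^{-|z|^2/\varepsilon}$.

For later times take $f=(|X-X_t|^2+\varepsilon)^k$. The classical drift of $X$ is a polynomial in $X$. Each derivative of $f$ costs at most $\varepsilon^{-1/2}$, and a term of $G$ containing $\varepsilon^j$, $j\ge1$, has at most $2j$ derivatives. So $|(\partial_t+G)f|\lesssim f$ on $|z|^2\le2$, and Gronwall's inequality gives the first bound. Taylor expansion of the drift then gives the second.

In the next three subsections $t_0\le t\le\varepsilon^{1-\alpha}$, with $t_0$ large. We write

$$\nu=\nu_t,\qquad h=\varepsilon/\nu\lesssim1,\qquad\xi=I-I_t,\qquad\zeta=w-w_t.$$

Recall that $\dot\tau\asymp\nu^{\alpha-1}$, and note that $\dot h=\dot\tau h$.

### 2. Linear stability

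The Jacobian of $A$ is $A'(I_t)=-\dot\tau[M(\delta_t)+O(\nu)]$, with $M$ continuous. From (6),

$$M(1)=\begin{pmatrix}\alpha&\alpha(\alpha-1)\\0&\alpha\end{pmatrix},$$

and $M(-1)$ follows by exchanging $x$ and $y$. The matrix $M(0)$ has eigenvalue $\alpha$ on $(1,1)$ and $\alpha/(2\alpha-1)$ on $(1,-1)$. All these eigenvalues are at least $3/5$.

By (7), $\delta_t$ stays in small neighbourhoods of $0,\pm1$, except for at most one passage of uniformly bounded duration in $\tau$. Using an adapted norm in each neighbourhood, the propagator $\Pi$ of $\dot\xi=A'(I_t)\xi$ therefore satisfies

$$\|\Pi(r,s)\|\lesssim(\nu_r/\nu_s)^{0.58}\qquad(r\ge s\ge t_0).\tag{B3}$$

Define

$$|\xi|_t^2=\int_t^\infty(\nu_t/\nu_r)^{1.12}\,|\Pi(r,t)\xi|^2\,\dot\tau_r\,dr.$$

This norm is uniformly equivalent to the Euclidean one, and its matrix has time derivative $O(\dot\tau)$. Along the linear flow, $\frac d{dt}|\xi|_t\le-0.56\,\dot\tau|\xi|_t$.

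### 3. Fluctuations

Call $\{|\xi|\le\nu/4\}$ the *shell*. Write $f\in S(m,\Lambda)$ if $|\partial_b^\beta f|\le C_\beta\,m\,(\Lambda/\sqrt\nu)^{|\beta|}$ on the shell for all $\beta$. Here $m$ and $\Lambda$ may depend on the point. For $1\lesssim\Lambda\lesssim h^{-1/2}$,

$$B\in\mathcal B_r,\ f\in S(m,\Lambda)\quad\Longrightarrow\quad Bf\in S(\nu^rh\Lambda^2m,\Lambda).\tag{B4}$$

Indeed, a term $\varepsilon^ja\,\partial^\beta f$ is bounded by a multiple of $\nu^rh^j\Lambda^{|\beta|}m\lesssim\nu^r(h\Lambda^2)^jm$. Its derivatives follow by Leibniz's rule.

For a small constant $\vartheta$, set

$$d^2=\nu^{-2}|\xi|_t^2+\vartheta^2\nu^{2\alpha-6}|\zeta|^2,\qquad \varrho=(d^2+h)^{1/2}.$$

Both are bounded on the shell. With $\mathcal D=\partial_t+v$, Eq. (5) gives

$$\mathcal D\xi=A(I)-A(I_t)+r_1,\qquad\mathcal D\zeta=Z(I)\zeta+w_t[Z(I)-Z(I_t)]+r_2.\tag{B5}$$

Each $r_i$ is the difference between the values at $(I,w)$ and $(I_t,w_t)$ of a convergent series in $x,y,w,\bar w$ of weight at least eight. Thus $|r_i|\lesssim\nu^7(|\xi|+|\zeta|)$.

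Consider $\mathcal Dd^2$ on $\{d\le2\eta\}$, for small $\eta$ and large $t_0$.

- The terms involving only $\xi$ give at most $0.9\,\dot\tau$ times the first part of $d^2$, by the previous subsection.
- The terms involving only $\zeta$ give at most $0.2\,\dot\tau$ times the second part, since (8) implies $\Gamma(I)\ge0.9\,\dot\tau$.
- The term with $w_t$ is $O(\vartheta\dot\tau d^2)$, and the remainders are $o(\dot\tau)d^2$.

Choosing $\vartheta,\eta$ small and then $t_0$ large, we obtain $\mathcal Dd^2\le0.95\,\dot\tau d^2$ on this set.

Let $\chi(s)$ be smooth, concave and nondecreasing, equal to $s$ for $s\le\eta^2$ and constant for $s\ge4\eta^2$. Put $f=\chi(d^2)^k$, extended by a constant outside the shell. Then

$$\mathcal Df\le0.95\,k\dot\tau f,\qquad f\in S(\varrho^{2k},1/\varrho),\qquad\mathcal Df\in S(\dot\tau\varrho^{2k},1/\varrho).$$

By (A2) and (B4),

$$(\partial_t+G)Tf=\mathcal Df+O(\dot\tau h\varrho^{2k-2}),\qquad Tf=f+O(\nu h\varrho^{2k-2}),$$

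with errors supported in the shell.

Only the term $\tilde Q_1f$ for $\alpha=3$ needs more than (B4). By (A3), $\tilde Q_1$ annihilates slow functions. Viewing $f$ as a function of $(I,w,\bar w)$, every surviving term therefore contains a derivative in $w$ or $\bar w$. Such a derivative costs $1/\varrho$ instead of $1/(\nu\varrho)$, which supplies the missing factor $\nu$.

Young's inequality bounds $h\varrho^{2k-2}$ by an arbitrarily small multiple of $f$ plus $Ch^k$. Hence

$$\frac d{dt}\mathbb E_tTf\le\dot\tau\big(0.96\,k\,\mathbb E_tTf+Ch^k\big).$$

The initial value is $O(\varepsilon^k)$ by (B2), and $h^k$ grows at the larger rate $k\dot\tau$. Therefore

$$\mathbb E_t\,\chi(d^2)^k\lesssim h^k\qquad\text{for every }k.\tag{B6}$$

Let $\psi$ be a smooth cutoff in $\xi/\nu$, supported in the shell and equal to one for $|\xi|\le\nu/8$. Then $\mathbb P_t(\psi\ne1)\lesssim h^k$.

For $2\nu_t\le r\le2\nu_{t_0}$, choose $s\le t$ with $2\nu_s=r$. By (B1),

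$$\mathbb P_t(|z|^2>r)\le\mathbb P_s(\psi\ne1)\lesssim(\varepsilon/r)^k.$$

For larger $r$ the same bound follows from (B1) and (B2). Integration gives, for all $j,k$,

$$\mathbb E_t[(1-\psi)|z|^{2j}]\lesssim\nu^jh^k.\tag{B7}$$

### 4. Mean values

Put $m_1=\mathbb E_tT(\psi\xi)$ and $m_2=\mathbb E_t(\psi\zeta)$. Both $\psi\xi$ and $\psi\zeta$ lie in $S(\nu,1)$, so $m_1=\mathbb E_t(\psi\xi)+O(\varepsilon\nu)$. Taylor expansion of (B5) gives

$$\begin{aligned}\mathcal D(\psi\xi)&=A'(I_t)\psi\xi+\psi r_1+O(\nu^\alpha\chi),\\ \mathcal D(\psi\zeta)&=Z(I_t)\psi\zeta+w_t\nabla Z(I_t)\cdot\psi\xi+\psi r_2+O(\nu^{4-\alpha}\chi).\end{aligned}$$

Here $\chi=\chi(d^2)$. The errors include the terms with $\mathcal D\psi=O(\dot\tau)$, since $\chi\gtrsim1$ on their support.

By (B4), the $\varepsilon$-dependent terms add $O(\varepsilon\dot\tau)$ to $\dot m_1$. For $\alpha=3$ this uses $\tilde Q_1(\psi\xi)=0$. They add $O(\varepsilon\nu)$ to $\dot m_2$. Expanding the $r_i$ to first order and using (B6), we get

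$$\begin{aligned}\dot m_1&=A'(I_t)m_1+O\big(\varepsilon\dot\tau+\nu^7(|m_1|+|m_2|)\big),\\ \dot m_2&=Z(I_t)m_2+O\big(\nu|m_1|+\nu^7|m_2|+\varepsilon\nu^{3-\alpha}\big).\end{aligned}$$

The constant multiplying $\nu|m_1|$ does not depend on $\vartheta$. For small $\vartheta$ and large $t_0$, the quantity $Y=|m_1|_t+\vartheta\nu^{2\alpha-4}|m_2|$ thus obeys

$$\dot Y\le\dot\tau\,(-Y/2+C\varepsilon)$$

almost everywhere. By (B2), $Y(t_0)\lesssim\varepsilon$, so $Y\lesssim\varepsilon$ throughout.

Let $P$ be a convergent series in $x,y,w,\bar w$ of weight at least $j\ge1$. A second-order Taylor expansion, with (B6) and the bound on $Y$, gives

$$|\mathbb E_t(\psi P)-P_t|\lesssim\begin{cases}\varepsilon\nu^{j-1}&\text{if }P\text{ is slow},\\ \varepsilon\nu^{j+3-2\alpha}&\text{in general}.\end{cases}\tag{B8}$$

For $\alpha=2$ this is $O(\varepsilon)$ for every entry of $X$. For $\alpha=3$ it is $O(\varepsilon)$ for $|z|^2$, by (A5). Equation (B7) removes the cutoff.

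On the shell $\big||z|^2-n(t)\big|\lesssim\nu d$. The variance of $|z|^2/\varepsilon$, which dominates that of $\hat N$, is therefore $O(\nu/\varepsilon)$. Together with (B2), this proves the theorem for $t\le\varepsilon^{1-\alpha}$.

At that time $N_0n$, $N$ and $\langle\hat N^2\rangle$ are all $O(1)$. They are nonincreasing, and $|\sigma_{jk}|\le N$, so the bounds persist afterwards. ∎

## Appendix C: Proof of Theorem 3

Here $\alpha=3$, so $\nu_s\asymp s^{-1/2}$. Put $t_1=\varepsilon^{-1/3}$. For $t\le t_1$, Eqs. (B2), (B7) and (B8) give $\Delta N/N_0-\Delta=O(\varepsilon n^{-2})=o(n^2)$, while $\mathcal V\to1$. This proves (11) in that range.

Now fix $t\in[t_1,L\varepsilon^{-2/3}]$. For $t_1\le s\le t$ and $\nu=\nu_s$,

$$\nu^6\lesssim\varepsilon\lesssim\nu^3,\qquad h\lesssim\nu^2.\tag{C1}$$

### 1. A test function that follows the phase

Define the real vector $q_s$ by

$$\dot q_s=-\nabla\omega(I_s)-A'(I_s)^{\mathsf T}q_s,\qquad q_t=0.$$

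By (B3), $|q_s|\lesssim t(\nu_t/\nu_s)^{0.55}$. With $V=\varepsilon\nu_tt^2\lesssim1$, this gives

$$\varepsilon\nu_s|q_s|^2\lesssim V(s/t)^{1/20}.\tag{C2}$$

In particular $\nu|q|\lesssim h^{-1/2}$. Hence

$$f_s=\psi\,w\,e^{iq_s\cdot\xi}\in S(m,h^{-1/2}),\qquad m=|w|+\nu^2.$$

Applying (B8) to the slow function $|w|^2=xy$ shows that the expectation of $m^2$ over the shell is $O(\nu^{2\lambda})$.

We now compute $(\partial_s+\tilde G)f_s$, calling a term *small* if it lies in $S(\nu^2m\varrho^2/\sqrt h,\,h^{-1/2})$. Note that $\sqrt h\le\varrho\le\varrho^2/\sqrt h$. Terms containing derivatives of $\psi$ have size $\nu^2m$ and are supported where $\varrho\gtrsim1$, so they are small.

*Classical part.* The choice of $q$ cancels the phase terms linear in $\xi$. What remains is

$$\big[Z(I_s)+O(|\xi|^2+\nu|\xi|+\nu|q||\xi|^2)\big]f_s+O\big(\nu^8(1+|q|m)\big).$$

By (C1) and (C2), everything except $Z(I_s)f_s$ is small.

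*Interaction.* By (A3), $\tilde Q_1$ contributes $\frac u2\varepsilon(xq_x-yq_y)f_s$. Replacing $I$ by $I_s$ changes this by a small term.

*Loss.* The operator $\tilde Q_2$ commutes with the phase rotations of both modes. For slow $\varphi$, the difference $\tilde Q_2(w\varphi)-w\tilde Q_2\varphi$ is therefore $w$ times a sum of weight-two terms $\varepsilon^ja(I)\partial_I^\beta\varphi$, with $a$ polynomial. Here $|\beta|\le j$, because at least one derivative has fallen on $w$. For $\varphi=e^{iq\cdot\xi}$ these terms have size at most $|w|\nu^2h^{j/2}$, so they are small.

In $w\tilde Q_2\varphi$, the terms with $j\ge2$ and those with only one derivative are small by the same count. The remaining term has $j=1$ and two derivatives. By (A4), it can be read from the averaged loss.

Consider the jump $\hat a_+^k\hat a_-^l$ with $k+l=3$, and put $E=(1-i\varepsilon q_x)^k(1-i\varepsilon q_y)^l$. The multiplication rules show that the highest-derivative terms multiply $\varphi$ by $\varepsilon^{-1}c\binom3k^2x^ky^l(E^2-E)$. Summing their parts quadratic in $q$ gives $-\varepsilon B(I,q)$, where

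$$B(I,q)=c\sum_{k+l=3}\binom3k^2x^ky^l\Big[\tfrac32(kq_x+lq_y)^2-\tfrac12(kq_x^2+lq_y^2)\Big].$$

Again, replacing $I$ by $I_s$ costs a small term.

Altogether, $(\partial_s+\tilde G)f_s=[Z(I_s)-\Theta_s]f_s$ up to small terms, with

$$\Theta_s=\varepsilon\big[B(I_s,q_s)-\tfrac u2(x_sq_x-y_sq_y)\big],\qquad|\Theta_s|\lesssim\frac Vs\Big(\frac st\Big)^{1/20}.\tag{C3}$$

Equations (A2), (B4), (B6) and the Cauchy–Schwarz inequality now yield

$$\frac d{ds}\mathbb E_sTf_s=[Z(I_s)-\Theta_s]\,\mathbb E_sTf_s+O(\nu_s^{3+\lambda}).$$

The propagator of this scalar equation is $O((\nu_t/\nu_s)^\lambda)$. The integrated error is thus $O(\nu_t^\lambda\nu_{t_1})$.

At $s=t_1$ we have $\mathbb E|\psi\zeta|\lesssim\sqrt h\asymp\nu^{5/2}$, and $|q|\,\mathbb E|\psi\xi|\to0$ by (C2). At both ends, $(T-1)f$ has expectation $O(\nu^{1+\lambda})$. Comparing with the equation for $w$ in (5), we conclude that

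$$\mathbb E_t(\psi w)=w_t\exp\Big(-\int_{t_1}^t\Theta_s\,ds\Big)+o(\nu_t^\lambda).\tag{C4}$$

### 2. The collapse constant

It suffices to treat sequences along which $t\varepsilon^{2/3}$ converges. If the limit is zero, then $V\to0$, and both $\int\Theta$ and $\ln\mathcal V$ tend to zero.

Otherwise put $s=rt$. Then $\nu_s/\nu_t\to r^{-1/2}$ and $t\dot\tau_s\to1/(2r)$. For a selected solution take $\delta\to1$; the other sign is symmetric. The matrices $M$ of Appendix B give $q_x/t\to\frac u2k(r)$, where

$$k'=-1+\frac{\mu k}{2r},\qquad k(1)=0.$$

Here $\mu=3$ in the selected case. In the balanced case $\mu=3/5$ and $q_y/t\to-\frac u2k$.

In both cases, to leading order,

$$B=\tfrac12(3\mu-1)|\dot\nu|\,q_x^2,\qquad xq_x-yq_y=\nu q_x.$$

Dominated convergence, justified by (C3), gives

$$\frac1V\int_{t_1}^t\Theta_s\,ds\to\frac{u^2}4\Big[\frac{3\mu-1}4\,\mathcal I_2-\mathcal I_1\Big],\qquad\mathcal I_1=\int_0^1\frac{k\,dr}{r^{1/2}},\quad\mathcal I_2=\int_0^1\frac{k^2\,dr}{r^{3/2}}.$$

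The functions $r^{1/2}k$ and $r^{-1/2}k^2$ vanish at both endpoints. Integrating their derivatives gives

$$\mathcal I_1=\frac4{3(1+\mu)},\qquad\mathcal I_2=\frac{4\,\mathcal I_1}{2\mu-1}.$$

The limit is therefore $\kappa u^2$, with

$$\kappa=\frac\mu{3(1+\mu)(2\mu-1)}.$$

This equals $1/20$ for $\mu=3$ and $5/8$ for $\mu=3/5$. Since $u^2V\sim U^2N_0nt^2$, Eqs. (C4), (6) and (B7) prove (11).

### 3. The loss current

The exact current is $-\dot N=3\sum_\ell\gamma_\ell\langle\hat a_\ell^{\dagger3}\hat a_\ell^3\rangle$. Regard $n$ and $\Delta$ as functions on phase space. Reordering the operators gives

$$-\dot N/N_0=\tfrac38\,\mathbb E_t\big[gn^3+3(g_1-g_2)n^2\Delta+O(n\Delta^2)\big]+O(\varepsilon\nu^2).$$

By (A5), (B7) and (B8), $\mathbb E_tn^3=n_t^3+O(\varepsilon\nu^2)$. For a selected solution, the bound on $m$ together with (B6) and (B7) gives

$$\mathbb E_t(n\Delta^2)=O(\nu^5),\qquad\mathbb E_t(n^2\Delta)=n_t^2\,\mathbb E_t\Delta+O(\nu^4\sqrt h).$$

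All these errors are $o(\nu^4)$, so (11) implies (12). ∎

## References

1. F. Trimborn, D. Witthaut and S. Wimberger, arXiv:0808.3679.
2. V. S. Shchesnovich and V. V. Konotop, arXiv:1004.3893.
3. Z. Denis, A. Tiene, L. Salasnich and S. Wimberger, Phys. Rev. A **97**, 013602 (2018).
4. K. Hepp, Commun. Math. Phys. **35**, 265 (1974).
5. L. Chen, J. O. Lee and B. Schlein, J. Stat. Phys. **144**, 872 (2011).
6. F. Carollo and I. Lesanovsky, arXiv:2403.17163.
7. G. Guo, H. Liang and Z. Wang, arXiv:2605.08652.
8. F. Hernández, D. Ranard and C. J. Riedel, arXiv:2307.05326.
9. J. Galkowski, Z. Huang and M. Zworski, arXiv:2403.09345.
10. P. Costa Rico, P. Gondolf and T. Möbus, arXiv:2512.04066.
11. J. Despres, L. Mazza and M. Schirò, arXiv:2502.09008.
12. A. Soffer and M. I. Weinstein, Rev. Math. Phys. **16**, 977 (2004).
13. A. Sinatra and Y. Castin, Eur. Phys. J. D **4**, 247 (1998).
14. D. Spehner, K. Pawłowski, G. Ferrini and A. Minguzzi, arXiv:1401.7238.
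15. I. Bouchoule, M. Schemmer and C. Henkel, arXiv:1806.08759.
16. S. Whitlock, C. F. Ockeloen and R. J. C. Spreeuw, Phys. Rev. Lett. **104**, 120402 (2010).
17. V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations* (Springer, 1988), Chap. 5.
18. H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984).
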